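\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{lin}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\title{Enumerating vertices of integer hulls with bounded subdeterminants:\\ the degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polytope with integer data whose constraint matrix has bounded subdeterminants. We prove that the vertices of $P$, and those of its integer hull, can be listed in time polynomial in the encoding size and the number of vertices of $P$. This extends a theorem of Jiang and Basu, who assume that no maximal subdeterminant is zero, a condition that forces $P$ to be a simplex in high dimension.
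\end{abstract}

\section{Vertices of polytopes and of integer hulls}

Passing from a system of inequalities to a list of extreme solutions is a basic task in both linear and integer optimization. Let $P=\{x\in\R^n: Ax\le b\}$ be a polytope, with $A\in\Z^{m\times n}$ and $b\in\Z^m$. One can ask for the vertices of $P$, or for the vertices of its \emph{integer hull} $P_I:=\conv(P\cap\Z^n)$. The second list solves every integer linear program over $P$ at once. Both lists can be computed in polynomial time when $n$ is fixed~\cite{CHKM,Hartmann}. We let $n$ vary and fix instead a bound on $\Delta_A$, the largest absolute value of an $n\times n$ minor of $A$. Two lines of earlier work bear on this setting.

\subsection{Bounded subdeterminants}

Integer feasibility and optimization take polynomial time when $\Delta_A\le 2$~\cite{VC,AWZ}. Feasibility is open already for $\Delta_A=3$; see~\cite{KW}. For any fixed bound $\Delta_A\le\Delta$, Artmann et al.~\cite{AEGOVW} solved the optimization problem in polynomial time when all $n\times n$ minors of $A$ are nonzero. Under the same hypothesis, Jiang and Basu~\cite{JB} enumerated the vertices of $P_I$ in polynomial time.

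That hypothesis is very strong: for $n\ge2$ it implies $m\le\max\{n,2\Delta\}+1$~\cite{KKS}. Polynomial time enumeration is known more generally when $\Delta$ and $m-n$ are both fixed~\cite{GSMP}; see also~\cite{BJK}. For unrestricted $m$, there are bounds on the number of vertices of $P_I$~\cite{GMS}, and the vertices of $P$ can be listed with $O(n)^{n/2}m^2\Delta$ operations~\cite{Bludov}. Worst case bounds of this kind have to be exponential in $n$, as the cube shows. The natural goal is therefore a running time that is polynomial in the number of vertices actually present.

\subsection{Vertex enumeration}

An algorithm is \emph{output-polynomial} if its running time is polynomial in the combined size of its input and output. No such algorithm is known for the vertices of a general polytope, and for unbounded polyhedra none exists unless $\mathrm{P}=\mathrm{NP}$~\cite{KBBEG}. Pivoting is output-polynomial for simple polytopes~\cite{AF}, but degeneracy defeats it~\cite{ABS}. Degenerate inputs have been handled for network polyhedra~\cite{Provan}, for $0/1$ polytopes~\cite{BL}, for covering polyhedra of totally unimodular $0/1$ matrices~\cite{EM}, and for polytopes of bounded branch-width~\cite{RS}. None of these classes contains all polytopes with $\Delta_A\le2$.

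\section{Our contribution}\label{sec:results}

We remove the hypothesis that the minors are nonzero.

\begin{theorem}\label{thm:main}
Fix $\Delta\in\N$. Let $P=\{x\in\R^n:Ax\le b\}$ be any polytope with $A\in\Z^{m\times n}$, $b\in\Z^m$ and $\Delta_A\le\Delta$, and let $V$ be its number of vertices. Then the vertices of $P$ and the vertices of $P_I$ can be enumerated deterministically in time polynomial in $V$ and the encoding size of $A$ and $b$.
\end{theorem}

The algorithm is not given $V$. It runs in polynomial time on every family with bounded subdeterminants and polynomially many vertices. Since $V\le\binom{m}{n}$, this includes the theorem of Jiang and Basu, and the case of fixed $m-n$. Note that $V$ counts vertices of $P$. Replacing it by the number of vertices of $P_I$ would settle the open feasibility problem above, and we do not achieve that; see Section~\ref{sec:conclude}.

The main work is to list the vertices of $P$. For this step a weaker condition on $A$ is enough. We write $a_1,\dots,a_m$ for the rows of $A$. We assume throughout that $P\neq\emptyset$, so that $A$ has rank $n$.

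\begin{definition}\label{def:kappa}
A \emph{flat} is a subspace of the form $\{x\in\R^n:a_i\cdot x=0 \text{ for } i\in J\}$, where $J\subseteq\{1,\dots,m\}$. A vector is \emph{elementary} if it spans a one-dimensional flat. The \emph{circuit imbalance} $\kappa_A$ is the largest ratio $|a_i\cdot g|/|a_j\cdot g|$, over all elementary $g$ and all $i,j$ with $a_j\cdot g\ne0$.
\end{definition}

This parameter is surveyed in~\cite{ENV}. For integer $A$ we have $\kappa_A\le\Delta_A$, because by Cramer's rule an elementary vector $g$ can be scaled so that the nonzero entries of $Ag$ are, up to sign, $n\times n$ minors of $A$. Block diagonal matrices show that $\Delta_A$ can be exponential in $n$ while $\kappa_A$ stays bounded.

\begin{theorem}\label{thm:lp}
Fix $\kappa\in\N$. The vertices of any polytope $P=\{x\in\R^n:Ax\le b\}$ with $A\in\Q^{m\times n}$, $b\in\Q^m$ and $\kappa_A\le\kappa$ can be enumerated in output-polynomial time. Moreover, given a set $X$ of vertices of $P$, one can find a vertex outside $X$, or decide that none exists, in time polynomial in $|X|$ and the encoding size of $A$ and $b$.
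\end{theorem}

Theorem~\ref{thm:lp} rests on three results about the cone at a single vertex. From here on, suppose that $\kappa_A\le\kappa$ and put
\[
K:=2\kappa^3 .
\]
Fix a vertex $v$ of $P$, and let
\[
Z:=\{i: a_i\cdot v=b_i\},\qquad C:=\{x\in\R^n: a_i\cdot x\le0\text{ for } i\in Z\}.
\]
The cone $C$ is pointed, and its extreme rays are the directions of the edges of $P$ at $v$.

The \emph{support} $\supp F$ of a face $F$ of $C$ is the set of $i\in Z$ for which $a_i$ is not identically zero on $F$. It determines $F$, and the linear hull $\lin F$ is the flat given by the rows in $Z\setminus\supp F$. The \emph{join} $F\vee G$ is the smallest face containing $F$ and $G$; its support is $\supp F\cup\supp G$. A row $a_i$ \emph{defines} a facet $F'$ of $F$ if $i\in\supp F\setminus\supp F'$. If $F$ is a facet of $G$, we call $G$ a \emph{cover} of $F$. The \emph{index} of this cover is the largest element of $\supp G\setminus\supp F$.

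\begin{definition}\label{def:sparse}
A face $F$ of $C$ is \emph{sparse} if the following holds. Whenever a row of $A$ is written, as a function on $\lin F$, as a linear combination of facet-defining rows of $F$ that are linearly independent on $\lin F$, at most $K$ of the coefficients are nonzero.
\end{definition}

The condition applies to all rows of $A$, including those outside $Z$. A simplicial face is sparse exactly when each row of $A$ is nonzero on at most $K$ of its extreme rays.

Given a set $W$ of extreme rays of $C$, we call a face \emph{known} if all its extreme rays belong to $W$. The first result says that completeness of $W$ can be checked close to the known sparse faces.

\begin{theorem}\label{thm:test}
Suppose that every known sparse face $F$ has these two properties.
\begin{enumerate}[(i)]
\item For each $f\in Z$, if $F$ has a cover of index $f$, then it has a known cover of index $f$.
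\item If $p,p'\in W$ and $\dim(F\vee p\vee p')\le\dim F+2$, then $F\vee p\vee p'$ is known.
\end{enumerate}
Then $W$ contains every extreme ray of $C$.
\end{theorem}

The other two results show that there are few sparse faces.

\begin{theorem}\label{thm:join}
There is an integer $c$, depending only on $\kappa$, such that every sparse face of $C$ is the join of at most $c$ sparse simplicial faces.
\end{theorem}

\begin{theorem}\label{thm:count}
If $P$ has $V$ vertices, then $C$ has at most $(2V)^{6K^3}$ sparse simplicial faces.
\end{theorem}

The passage from $P$ to $P_I$ is short. It follows an approach of Paat recorded in~\cite[Section~4]{JB}, which is to compute the integer hulls of low-dimensional faces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two results from the literature. First, for integer $A$ of rank $n$ and integer $b$, every vertex of $P_I$ lies on a face of $P$ of dimension at most $\Delta_A-1$ (Kuhlmann and Weismantel~\cite[Theorem~3]{KW}). Second, in fixed dimension the vertices of the integer hull of a rational polytope can be listed in polynomial time~\cite{CHKM,Hartmann}.

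List the vertices of $P$ by Theorem~\ref{thm:lp}, with $\kappa=\Delta$. For each nonempty set of at most $\Delta$ vertices, compute the smallest face $Q$ of $P$ containing it, and keep $Q$ if $\dim Q\le\Delta-1$. This produces all nonempty faces of dimension at most $\Delta-1$, and there are at most $V^\Delta$ of them. For each one, a Hermite normal form computation either shows that the affine hull of $Q$ has no integer point, or identifies its integer points affinely with $\Z^{\dim Q}$. In the latter case, list the vertices of $\conv(Q\cap\Z^n)$ by the second result. This set is a face of $P_I$, so only vertices of $P_I$ are listed. By the first result, none is missed.
\end{proof}

Here is a small illustration of what is gained. Take variables $x_j,y_j,t_j$ for $j=1,\dots,k$, with constraints $0\le x_j\le t_j$, $0\le y_j\le t_j$ and $\sum_j\alpha_jt_j\le\beta$, where $\alpha_j\in\{1,\dots,\Delta\}$ and $\beta$ is a positive integer. Then $\Delta_A\le\Delta$ and $V=4k+1$, so Theorem~\ref{thm:main} gives polynomial time. Yet $m-n=k+1$ is unbounded, and the origin alone has $4^k$ bases.

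Our search moves between adjacent rays of quotients of $C$, as does the recursive adjacency decomposition method (see~\cite{BDS}). That method may visit all faces of $C$. The point of Theorem~\ref{thm:test} is that the sparse ones suffice.

The remaining proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclude} describes what is left open.

\section{Proofs of Theorems~\ref{thm:lp},~\ref{thm:test},~\ref{thm:join} and~\ref{thm:count}}\label{sec:proofs}

The bound on $\kappa_A$ is used only through the next lemma. Put $q:=2\kappa+1$.

\begin{lemma}\label{lem:kappa}
Let $L$ be a flat, and regard the rows of $A$ as linear functions on $L$.
\begin{enumerate}[(a)]
\item If a row equals $\sum_j\lambda_ju_j$, where the $u_j$ are linearly independent rows, then each nonzero $\lambda_j$ satisfies $1/\kappa\le|\lambda_j|\le\kappa$.
\item An $r$-dimensional space of linear functions on $L$ contains at most $q^r$ rows that are nonzero and pairwise nonproportional.
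\item The extreme rays of an $h$-dimensional face of $C$ can be listed in time polynomial in $q^h$ and the encoding size of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ has rank $n$, any independent set of rows extends to a basis of the dual of $L$ consisting of rows. The vectors of the dual basis are elementary. For (a), let $g$ be the vector dual to $u_j$. The given row takes the value $\lambda_j(u_j\cdot g)$ at $g$, and the claim follows from Definition~\ref{def:kappa}.

Scale elementary vectors so that $\|Ag\|_\infty=1$. Each nonzero entry of $Ag$ then has absolute value at least $1/\kappa$. By comparing volumes, the unit ball of an $r$-dimensional normed space contains at most $q^r$ points with pairwise distances at least $1/\kappa$.

For (b), use the norm $\|\varphi\|=\max_g|\varphi(g)|$, where $g$ runs over the scaled elementary vectors in $L$. Every row has norm at most $1$. For two independent rows, some such $g$ is a zero of one and not of the other, so their distance is at least $1/\kappa$.

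For (c), take two nonproportional elementary vectors. Some row vanishes on one and not on the other, so their distance in the norm $\|Ax\|_\infty$ is at least $1/\kappa$. Hence the linear hull of the given face contains at most $q^h$ one-dimensional flats. Now apply the double description method~\cite{MRTT} inside this linear hull. Start with $h$ independent inequalities of $C$, and add the others one at a time. After each addition, an extreme ray is either an old ray or the intersection of the new hyperplane with the cone of two old rays. A rank computation decides which of these candidates are extreme. Every extreme ray spans a flat, so each intermediate cone has at most $q^h$ of them, and their scaled generators have polynomial encoding size.
\end{proof}

Rows that define the same facet of a face $F$ are proportional on $\lin F$, and rows that define different facets are not. A \emph{facet system} of $F$ is a set consisting of one defining row for each facet. It is enough to check Definition~\ref{def:sparse} for combinations of rows from one facet system.

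\begin{lemma}\label{lem:faces}
Let $F'\subseteq F$ be faces of $C$, and let $J$ be a facet system of $F$. Among the rows of $J$ that vanish on $F'$, let $J_0$ be a maximal subset that is independent on $\lin F$.
\begin{enumerate}[(a)]
\item Every linear function on $\lin F$ that vanishes on $F'$ is a combination of $J_0$.
\item If $F$ is sparse, then so is $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in $J$ describe $F$ inside $\lin F$. Hence $J_0$ cuts out $\lin F'$ in $\lin F$, which gives (a). Also $J$ contains a facet system $J'$ of $F'$. Suppose that a row is a combination on $\lin F'$ of a subset $J''\subseteq J'$ that is independent there. Then $J''\cup J_0$ is independent on $\lin F$. By (a), the row is a combination of $J''\cup J_0$ on $\lin F$, with the same coefficients on $J''$. At most $K$ of these are nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}

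We first show that a face is sparse when each of its facets is defined twice over.

\begin{lemma}\label{lem:double}
Let $G$ be a cover of $F$. Suppose that every facet of $F$ is defined by two rows that are linearly independent on $\lin G$. Then $F$ is sparse.
\end{lemma}

\begin{proof}
Let $a$ be a row with $a=\sum_{j=1}^k\lambda_ju_j$ on $\lin F$. Here the $u_j$ are facet-defining rows of $F$, independent on $\lin F$, and every $\lambda_j$ is nonzero. We may assume that $u_j$ is one of the two rows that the hypothesis provides for its facet. Call the other one $u_j'$.

Choose $e\in\supp G\setminus\supp F$. A linear function on $\lin G$ that vanishes on $F$ is a multiple of $a_e$. So on $\lin G$ we have
\[
a=\sum_{j=1}^k\lambda_ju_j+\gamma a_e,\qquad u_j=\mu_ju_j'+\nu_ja_e\quad(j=1,\dots,k).
\]
Each $\nu_j$ is nonzero, since $u_j$ and $u_j'$ are independent on $\lin G$. Lemma~\ref{lem:kappa}(a) gives $|\lambda_j|\ge1/\kappa$ and $|\nu_j|\ge1/\kappa$. For any $S\subseteq\{1,\dots,k\}$, substitution yields
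\[
a=\sum_{j\notin S}\lambda_ju_j+\sum_{j\in S}\lambda_j\mu_ju_j'+\Big(\gamma+\sum_{j\in S}\lambda_j\nu_j\Big)a_e .
\]
The $k+1$ rows on the right are independent on $\lin G$. By Lemma~\ref{lem:kappa}(a), the coefficient of $a_e$ lies in $[-\kappa,\kappa]$. Apply this to $S=\{j:\lambda_j\nu_j>0\}$ and to its complement, and subtract. We obtain
\[
k/\kappa^2\le\sum_{j=1}^k|\lambda_j\nu_j|\le2\kappa ,
\]
and so $k\le K$.
\end{proof}

Next we describe the covers of a given index. Let $F$ be a face. The rows in $Z\setminus\supp F$ are well defined on $\R^n/\lin F$, where their inequalities describe a pointed cone $C/F$. The faces of $C/F$ correspond to the faces of $C$ containing $F$, with dimensions lowered by $\dim F$. For $f\in Z\setminus\supp F$, put
\begin{equation}\label{eq:R}
R(F,f):=\{x\in C/F:\ a_f\cdot x=-1,\ \ a_i\cdot x=0\text{ for all } i\in Z\setminus\supp F\text{ with } i>f\}.
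\end{equation}
This polyhedron contains no line and is a hyperplane section of a face of $C/F$. Its vertices correspond to the covers of $F$ of index $f$. If two vertices are joined by an edge, the join of the two covers has dimension $\dim F+2$. Recall that the vertices and bounded edges of a pointed polyhedron form a connected graph.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Call a pair $(F,G)$ a \emph{gap} if $F$ is known, $G$ is a cover of $F$, and every ray of $W$ in $G$ lies in $F$. The face $G$ of a gap is not known, because it has an extreme ray outside $F$.

Suppose that an extreme ray $r$ of $C$ is missing from $W$. Then $(\{0\},r)$ is a gap. Choose a gap $(F,G)$ whose index $f$ is as small as possible and, subject to this, with $\dim F$ as small as possible.

\smallskip
\textbf{Claim.} $F$ is sparse.

Let $F_1$ be a facet of $F$. It lies in exactly two facets of $G$, namely $F$ and one other facet $G_1$, and $F\cap G_1=F_1$. The face $F_1$ is known, and every ray of $W$ in $G_1$ lies in $F\cap G_1$. So $(F_1,G_1)$ is a gap. By the choice of $(F,G)$, its index $f_1$ is greater than $f$.

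Thus $f_1\notin\supp G\setminus\supp F$. Since $f_1\in\supp G_1\subseteq\supp G$, we get $f_1\in\supp F$. Therefore $a_{f_1}$ defines the facet $F_1$ of $F$, and it does not vanish on $G_1$. Now take a row that defines the facet $G_1$ of $G$. This row also defines the facet $F_1$ of $F$, but it vanishes on $G_1$. The two rows are thus independent on $\lin G$, and Lemma~\ref{lem:double} proves the claim.

\smallskip
By (i), some cover of $F$ of index $f$ is known, whereas $G$ is not. The graph of $R(F,f)$ is connected. Hence it has an edge joining a known cover $G'$ to a cover $G''$ that is not known. The face $H:=G'\vee G''$ has dimension $\dim F+2$. It is a cover of $G'$, and it is not known.

Write $G'=F\vee p$ with $p\in W$. If some $p'\in W$ were in $H$ but not in $G'$, then $H=F\vee p\vee p'$ would be known by (ii). So $(G',H)$ is a gap. Since $\supp G'$ contains $\supp F$ and $f$, we have
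\[
\supp H\setminus\supp G'=\supp G''\setminus\supp G'\subseteq(\supp G''\setminus\supp F)\setminus\{f\}.
\]
Every element of the last set is smaller than $f$. This contradicts the choice of $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:join}}

A \emph{circuit} is a minimal dependent set. We need a theorem of Seymour, published in~\cite{DOO}; see also~\cite[Section~5.4]{DKO}.

\begin{lemma}[Seymour]\label{lem:seymour}
If $D$ is a circuit of maximum size in a connected matroid $M$, then every circuit of the contraction $M/D$ has fewer than $|D|$ elements.
\end{lemma}

The next proof applies it repeatedly, as is done in~\cite{DKO} to bound contraction-depth.

\begin{lemma}\label{lem:partition}
There is an integer $N$, depending only on $\kappa$, such that any facet system $J$ of a sparse face $F$ can be partitioned into at most $N$ sets that are independent on $\lin F$.
\end{lemma}

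\begin{proof}
Define $N(1,s):=1$ and $N(k,s):=q^{s+k}+N(k-1,s+k)$ for $k\ge2$. We prove the following by induction on $k$. Let $U$ be a space of linear functions on $\lin F$ with $\dim U\le s$. Let $J'\subseteq J$ have no member in $U$, and suppose that all circuits of $J'$ modulo $U$ have size at most $k$. Then $J'$ can be partitioned into at most $N(k,s)$ sets that are independent modulo $U$.

Let $M$ be the matroid of $J'$ modulo $U$. It has no loops, so for $k=1$ it has no circuits and one class is enough. Let $k\ge2$. A union of independent sets from different components of $M$ is independent. So we may assume that $M$ is connected and has a circuit. Let $D$ be a largest circuit, and let $U'$ be spanned by $U$ and $D$. By Lemma~\ref{lem:kappa}(b), at most $q^{s+k}$ members of $J'$ lie in $U'$. Give each of them its own class. Modulo $U'$, the other members form a restriction of $M/D$, whose circuits have size at most $k-1$ by Lemma~\ref{lem:seymour}. By induction they split into at most $N(k-1,s+k)$ sets that are independent modulo $U'$, and hence modulo $U$. This completes the induction.

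In a circuit, one member is a combination of the others with all coefficients nonzero. As $F$ is sparse, the circuits of $J$ have size at most $K+1$. Take $U=\{0\}$ and $N:=N(K+1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Let $F$ be sparse, with facet system $J$. Let $\ell(F)\le K+1$ be the largest size of a circuit of $J$ on $\lin F$, and put $\ell(F)=0$ if there is none. This number does not depend on the choice of $J$. We show by induction that $F$ is the join of at most $N^{\ell(F)}$ of its simplicial faces. These are sparse by Lemma~\ref{lem:faces}(b), so the theorem follows with $c:=N^{K+1}$.

If $\ell(F)=0$, then $F$ is simplicial. Otherwise, partition $J$ into at most $N$ independent sets $J_1,J_2,\dots$ by Lemma~\ref{lem:partition}. For each $s$, choose an inclusion-minimal face $F_s$ of $F$ on which no row of $J_s$ vanishes identically. The join of the faces $F_s$ lies in no facet of $F$, so it equals $F$. Each $F_s$ is sparse, and it remains to show that $\ell(F_s)<\ell(F)$.

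By minimality, every facet of $F_s$ is defined by a row of $J_s$. Thus $J_s$ contains a facet system of $F_s$. Let $D\subseteq J_s$ be a circuit on $\lin F_s$, with relation $\sum_{u\in D}\lambda_uu=0$. The same combination is nonzero on $\lin F$, because $J_s$ is independent there. Lemma~\ref{lem:faces}(a) gives
\begin{equation}\label{eq:lift}
\sum_{u\in D}\lambda_uu=\sum_{u\in D'}\mu_uu\qquad\text{on }\lin F.
\end{equation}
Here $D'\subseteq J$ is a nonempty independent set of rows vanishing on $F_s$, and all $\mu_u$ are nonzero. In particular $D\cap D'=\emptyset$.

Any relation among $D\cup D'$ on $\lin F$ restricts on $\lin F_s$ to a multiple of $(\lambda_u)_{u\in D}$. Since $D'$ is independent, that relation is a multiple of~\eqref{eq:lift}. So $D\cup D'$ is a circuit of $J$ on $\lin F$, and $|D|<\ell(F)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

We begin with a counting lemma, in the spirit of Shearer's entropy inequality~\cite{CGFS}. For weights $\omega$ on a set $S$, we write $\omega(T)=\sum_{j\in T}\omega_j$.

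\begin{lemma}\label{lem:count}
Let $\mathcal B$ and $\mathcal T$ be nonempty families of subsets of $\{1,\dots,d\}$, where $\mathcal B$ is closed under taking subsets and $|\mathcal T|\le V$. Suppose that for every $S\in\mathcal B$ and all nonnegative weights $\omega$ on $S$, some $T\in\mathcal T$ satisfies $T\subseteq S$ and $\omega(T)\ge\omega(S)/K$. Then $|\mathcal B|\le(2V)^{3K^2}$.
\end{lemma}

\begin{proof}
Let $S\in\mathcal B$ have size $t$. With probability at least $1/2$, a uniformly random subset of $S$ has at least $t/2$ elements. It then contains a member of $\mathcal T$ of size at least $t/(2K)$. The union bound gives $1/2\le V2^{-t/(2K)}$, that is,
\begin{equation}\label{eq:size}
2^t\le(2V)^{2K}.
\end{equation}

Now fix $t$ such that the family $\mathcal B_t$ of members of size $t$ is nonempty, and put $B:=|\mathcal B_t|$. Write each member as an increasing sequence. For $S=(j_1,\dots,j_t)\in\mathcal B_t$, let $\pi_k(S)$ be the probability that a uniformly random member of $\mathcal B_t$ has $k$th entry $j_k$, given that it begins with $j_1,\dots,j_{k-1}$. Then $\prod_k\pi_k(S)=1/B$.

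Apply the hypothesis with $\omega_{j_k}=-\log\pi_k(S)$. We obtain a set $T\in\mathcal T$, occupying a set $Y\subseteq\{1,\dots,t\}$ of positions in $S$, such that $\prod_{k\in Y}\pi_k(S)\le B^{-1/K}$. Equivalently,
\begin{equation}\label{eq:prob}
\prod_{k\notin Y}\pi_k(S)\ge B^{-1+1/K}.
\end{equation}
Label $S$ with the pair $(T,Y)$. There are at most $2^tV$ labels.

Fix a label $(T,Y)$, and generate a sequence of length $t$ from left to right as follows. In the positions of $Y$, write the elements of $T$ in increasing order. In any other position, draw the entry from the conditional distribution above, given the entries already written. Abort as soon as the entries written are not the beginning of a member of $\mathcal B_t$. A set $S$ with label $(T,Y)$ is produced with probability equal to the left side of~\eqref{eq:prob}. Hence at most $B^{1-1/K}$ sets have this label.

It follows that $B\le2^tV\cdot B^{1-1/K}$, so $B\le(2^tV)^K$. Summing over the values of $t$ allowed by~\eqref{eq:size} gives $|\mathcal B|\le2V^K(2V)^{2K^2}\le(2V)^{3K^2}$.
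\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $w_1,\dots,w_d$ be the neighbors of $v$ in $P$. Since $P$ is bounded, the vectors $r_j:=w_j-v$ generate all the extreme rays of $C$. Let $\mathcal S$ be the family of sets $S\subseteq\{1,\dots,d\}$ that index the extreme rays of a sparse simplicial face $F_S$. This family is closed under taking subsets. For each vertex $w$ of $P$, let $T(w)$ index the extreme rays of the smallest face of $C$ containing $w-v$. Let $\mathcal T$ be the family of these sets, so that $|\mathcal T|\le V$.

For $i\notin Z$, put $s_i:=b_i-a_i\cdot v>0$. Then $a_i\cdot r_j\le s_i$ for all $j$. For each $j$, choose a constraint $\sigma(j)\notin Z$ that is tight at $w_j$, so that $a_{\sigma(j)}\cdot r_j=s_{\sigma(j)}$. Define
\[
\mathcal B:=\{S\in\mathcal S:\ a_{\sigma(j)}\cdot r_k=0\text{ for all distinct } j,k\in S\}.
\]
This family is also closed under taking subsets.

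Given $S\in\mathcal S$, draw an arc from $j$ to $k\ne j$ in $S$ whenever $a_{\sigma(j)}\cdot r_k\ne0$. By sparsity, all outdegrees are less than $K$. So every nonempty subgraph has a node of total degree less than $2K$, and the underlying graph can be properly colored with $2K$ colors. Each color class belongs to $\mathcal B$. Therefore $|\mathcal S|\le|\mathcal B|^{2K}$.

It remains to verify the hypothesis of Lemma~\ref{lem:count}. Let $S\in\mathcal B$, and let $\omega\ge0$ be weights on $S$. The points of the face $P_S:=P\cap(v+F_S)$ of $P$ have a unique expression $v+\sum_{j\in S}x_jr_j$ with $x\ge0$. On this face, constraint $\sigma(j)$ reads $x_j\le1$.

The point with all $x_j=1/K$ belongs to $P_S$. Indeed, for $i\notin Z$, the sum $\sum_{j\in S}a_i\cdot r_j$ has at most $K$ nonzero terms, and each is at most $s_i$. Let $w$ be a vertex of $P_S$ that maximizes $\sum_j\omega_jx_j$, and let $x^*$ be its coordinates. Then $w$ is a vertex of $P$, we have $T(w)=\{j\in S:x^*_j>0\}$, and
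\[
\omega(T(w))\ge\sum_{j\in S}\omega_jx_j^*\ge\omega(S)/K .
\]
Lemma~\ref{lem:count} now gives $|\mathcal S|\le|\mathcal B|^{2K}\le(2V)^{6K^3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lp}}

The algorithm enlarges $W$ until the conditions of Theorem~\ref{thm:test} hold. Faces are stored by their supports, so joins are unions and dimensions come from rank computations. The constant $c$ is that of Theorem~\ref{thm:join}.

\begin{algo}[Edges at a vertex]\label{alg:edges}
Start with $W=\emptyset$. Repeat the following round until it leaves $W$ unchanged, and then return $W$.
\begin{enumerate}
\item List the family $\mathcal S_W$ of all known sparse simplicial faces, including $\{0\}$.
\item List the family $\mathcal F_W$ of all joins of at most $c$ members of $\mathcal S_W$.
\item For each $F\in\mathcal F_W$ with $2^{\dim F}\le|\mathcal F_W|$, compute
\begin{enumerate}[(i)]
\item one cover of $F$ of index $f$, for each $f$ for which such a cover exists;
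\item all faces $F\vee p\vee p'$ with $p,p'\in W$ that have dimension at most $\dim F+2$.
\end{enumerate}
\item Add to $W$ all extreme rays of the faces computed in Step 3.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:alg}
For fixed $\kappa$, Algorithm~\ref{alg:edges} returns all extreme rays of $C$, in time polynomial in $V$ and the encoding size of $A$.
\end{lemma}

\begin{proof}
Only extreme rays of $C$ enter $W$. Consider the last round, and let $F$ be a known sparse face. Every face of $F$ is known, and is sparse by Lemma~\ref{lem:faces}(b). By Theorem~\ref{thm:join}, all these faces belong to $\mathcal F_W$. A pointed cone of dimension $h$ has at least $2^h$ faces, so $F$ is processed in Step 3. As Step 4 adds nothing, $F$ satisfies (i) and (ii) of Theorem~\ref{thm:test}. Hence $W$ is complete.

There are at most $V$ rounds, since $C$ has fewer than $V$ extreme rays. By Theorem~\ref{thm:count}, in every round we have
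\[
|\mathcal S_W|\le(2V)^{6K^3},\qquad|\mathcal F_W|\le|\mathcal S_W|^c .
\]
The family $\mathcal S_W$ is closed under taking faces, so it can be built from $\{0\}$ by adding one ray of $W$ at a time. A set of $t$ extreme rays is the ray set of a simplicial face exactly when their join has dimension $t$ and, for each of them, some row in $Z$ is nonzero on it and zero on the others. Sparsity of such a face is checked row by row. So Steps 1 and 2 take polynomial time.

In Step 3(i), a cover is obtained by computing a vertex of the polyhedron~\eqref{eq:R}, which is a linear programming problem. Finally, every face in Step 4 has a dimension $h$ with $q^h\le q^2|\mathcal F_W|^{\log_2q}$. By Lemma~\ref{lem:kappa}(c), its extreme rays can be listed in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Find one vertex of $P$ by linear programming, and search the graph of $P$ from it. At each vertex, Algorithm~\ref{alg:edges} gives the edge directions, and a ratio test gives the neighbors. The graph is connected, so by Lemma~\ref{lem:alg} this lists all vertices in output-polynomial time.

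The second statement follows by a standard self-reduction. A face $Q$ of $P$ is described by adding the reverses of some inequalities. This keeps $\kappa_A$ and at most doubles the encoding size. To decide whether $Q$ has a vertex outside $X$, run the enumeration on $Q$ for the number of steps that suffices for an output of at most $|X|$ vertices. If it stops, compare its output with $X$. If it does not, $Q$ has more than $|X|$ vertices and the answer is yes.

Apply this test to $P$. If the answer is yes, go through the inequalities in order, and turn each into an equation whenever the resulting face still has a vertex outside $X$. The final face has a vertex $w\notin X$. Every inequality tight at $w$ was turned into an equation when it was considered, so the final face is $\{w\}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Theorem~\ref{thm:main} is output-polynomial for the two vertex lists taken together. The strongest statement one could hope for would bound the time for $P_I$ by a polynomial in the input size and the number of vertices of $P_I$ alone. We have not proved this, and the two numbers of vertices can be far apart.

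\begin{example}
Let $P=\{(x,t)\in\R^k\times\R:\ 0\le x_i\le t,\ x_i\le1-t\text{ for } i=1,\dots,k\}$. Here $\Delta_A=2$. The vertices are $(0,0)$, $(0,1)$ and the points $(x,\frac12)$ with $x\in\{0,\frac12\}^k\setminus\{0\}$. So $P$ has $2^k+1$ vertices but only two integer points.
\end{example}

The stronger statement would decide in polynomial time whether $P\cap\Z^n=\emptyset$, since one could run the enumeration for the time allowed for an empty output. No such feasibility algorithm is known for any $\Delta\ge3$. We expect this to be the only obstacle.

\begin{conjecture}
Fix $\Delta$. Given an oracle for integer feasibility of systems with $\Delta_A\le\Delta$, the vertices of the integer hull of a polytope with $\Delta_A\le\Delta$ can be enumerated in output-polynomial time.
\end{conjecture}

Two further questions concern Theorem~\ref{thm:lp}. The first is the degree of the polynomial. Our proof gives a degree that is exponential in a power of $\kappa$, through the constant $c$, and we have not tried to lower it. The second is the extension to unbounded polyhedra, with the extreme rays counted as output. Theorems~\ref{thm:test} and~\ref{thm:join} do not use boundedness, but Theorem~\ref{thm:count} does: the nonnegative orthant has $n$ extreme rays and $2^n$ sparse simplicial faces.

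\end{document}
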